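\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\ara}{ara}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\tuple}[1]{\langle #1 \rangle}

\title{\sc The Arithmetical Rank of Cones and Basic Double Links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} Let $J\subseteq L$ be finitely generated ideals in an
algebra over a field, and let $v$ be an element of that algebra. We
prove that $\ara(J+vL)\leq\max\{\ara J+1,\ara L\}$ whenever
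$\ara J\leq 2$. This settles a problem of Kimura on attaching a cone to
the Alexander dual of a simplicial complex, and extends the answer from
cones over a face to cones over a forest. It also shows that
set-theoretic complete intersections of height at most three are stable
under basic double linkage. By the same method we compute the
arithmetical rank when two dual complexes are glued along a face.
\end{abstract}

Lyubeznik ([Ly]) showed that a square-free monomial ideal $I$ in a
polynomial ring $S$ over a field cannot be generated up to radical by
fewer than $\pd S/I$ elements. In terms of the \emph{arithmetical rank},
$$\ara I\geq \pd S/I.$$
The inequality can be strict ([Y]), so one looks for operations on
simplicial complexes that preserve equality. Barile and Terai ([BT])
proved that attaching a cone over a face is such an operation.

Kimura ([Ki]) then studied the Alexander dual operation. It takes an
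ideal $I$ of height at least two, a square-free monomial $m\in I$ and a
new variable $x_0$, and produces
$$I'=(m)+x_0I.$$
For instance, $I=(x,y,z)$ and $m=xyz$ give $I'=(xyz,x_0x,x_0y,x_0z)$.
Kimura proved that the projective dimension does not change, that
$\ara I'\leq \ara I+1$, and that $\ara I'=2$ when $\ara I=2$. She
deduced that Cohen-Macaulay square-free monomial ideals of height two
are set-theoretic complete intersections. Problem~2.1 of [Ki] asks how
$\ara I'$ and $\ara I$ are related in general, and whether equality in
Lyubeznik's bound passes from $I$ to $I'$.

We show that $\ara I'=\ara I$ always, over every field
(Corollary~\ref{kimura}). The reason has nothing to do with monomials.
Both operations above produce an ideal $J+vL$ with $J\subseteq L$, and
the natural estimate for such an ideal is
\begin{equation}\label{MV}
\ara (J+vL)\leq \max\{\ara J+1,\ \ara L\}.
\end{equation}
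Indeed, $J+vL$ has the same radical as $(J+(v))\cap L$, and the
Mayer-Vietoris sequence gives this estimate for cohomological dimension.
The determinant argument of [BT] proves~(\ref{MV}) when
$\ara J\geq\ara L$. When $\ara J<\ara L$, the equations of $J$ have to
be absorbed into those of $vL$ at no cost. We do this for $\ara J\leq2$
and arbitrary $L$ (Theorem~\ref{main}).

Consequently, basic double links of set-theoretic complete intersections
of height at most three are again set-theoretic complete intersections
(Corollary~\ref{bdl}), and the face in Kimura's problem may be replaced
by any forest (Corollary~\ref{forest}). We also show that her cone may
be replaced by an arbitrary complex (Corollary~\ref{glue}). We do not
decide~(\ref{MV}) in the range $3\leq\ara J<\ara L$, and the equations
that we construct need not be homogeneous.

Our method comes from the theory of projective modules. Away from the
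zeros of $J$, the equations of $L$ form a unimodular vector. After
raising one entry to a power, we add to it a second vector that is
independent of it there, and that vanishes on the zeros of $J$. A
theorem of Suslin provides such vectors on affine open sets, and the
main work is to patch two of them together.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Basic Setup}

Rings are commutative with identity, and $k$ is an arbitrary field.
Vectors are columns, $e_1,e_2,\ldots$ are the standard basis vectors,
and $a\cdot g=\sum a_ig_i$.

\begin{definition}[arithmetical rank] A vector $g\in R^t$
\emph{generates} an ideal $I$ of $R$ \emph{up to radical} if
$\sqrt{(g_1,\ldots,g_t)}=\sqrt I$. The least $t\geq0$ for which such a
vector exists is the \emph{arithmetical rank} $\ara I$. An ideal of a
Noetherian ring is a \emph{set-theoretic complete intersection} if its
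arithmetical rank equals its height.
\end{definition}

\begin{definition}[point] A \emph{point} of a ring $R$ is a homomorphism
from $R$ to a field. An element, vector or ideal \emph{vanishes} at a
point if its image is zero.
\end{definition}

Two ideals have the same radical exactly when they vanish at the same
points, and this is how we check all equalities of radicals. Note that
the arithmetical rank cannot increase when an ideal is extended along a
ring homomorphism.

\begin{definition}[unimodular vector] A vector $g\in R^t$ is
\emph{unimodular} if its entries generate the unit ideal. For any
$g\in R^t$ with $t\geq2$ we put
$$\hat g=\bigl(g_1^{(t-1)!},\,g_2,\ldots,g_t\bigr).$$
The vectors $g$ and $\hat g$ vanish at the same points.
\end{definition}

We rely on the following result ([Su]; see also Chapter~III, \S4 of
[La]).

\begin{theorem}[Suslin]\label{suslin} Let $R$ be a ring and $t\geq2$. If
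$g\in R^t$ is unimodular, then $\hat g$ is the first column of a matrix
in $\SL_t(R)$.
\end{theorem}

\begin{example}\label{three} The case $t=3$ is due to Swan and Towber
([ST]; see also [Kr]), and follows from the identity
$$\det\begin{pmatrix}
g_1^2 & -g_2-2g_1a_3 & -g_3+2g_1a_2\\
g_2 & a_3^2 & -a_1-a_2a_3\\
g_3 & a_1-a_2a_3 & a_2^2
\end{pmatrix}=(a\cdot g)^2 .$$
\end{example}

The next statement is what the argument of Barile and Terai ([BT],
Case~1 in the proof of Theorem~1) gives in an arbitrary ring.

\begin{proposition}\label{det} Let $J$ and $L$ be finitely generated
ideals of a ring $R$ with $J\subseteq\sqrt L$, and let $v\in R$. Then
$$\ara(J+vL)\leq\max\{\ara J,\ \ara L\}+1.$$
In particular, {\rm(\ref{MV})} holds if $\ara J\geq\ara L$.
\end{proposition}

\begin{proof} Let $h$ be the maximum, which we may assume is positive.
Let $f,g\in R^h$ generate $J$ and $L$ up to radical. After replacing the
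entries of $f$ by high powers, we can write $f=Cg$ for an $h\times h$
matrix $C$ with entries in $\sqrt J$. Consider the $h$ entries of
$(C+v\,{\rm Id})g$, together with
$$\det(C+v\,{\rm Id})-v^h.$$
At a point where $J+vL$ vanishes we have $C=0$ and $vg=0$, so these
$h+1$ elements vanish. Conversely, suppose that they vanish at a point.
If $v=0$ there, then $f=Cg=0$. If $v\neq0$, then $C+v\,{\rm Id}$ is
invertible, so $g=0$ and $f=0$. In both cases $J+vL$ vanishes.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Vectors that are joined}

We will have to pass from a vector defined where $f_1\neq0$ to a vector
defined where $f_2\neq0$. The parameter at our disposal is the ratio of
$f_1$ to $f_2$, which ranges over a projective line. So we need families
of nonzero vectors over the projective line, and not only over the
affine line.

\begin{definition}[joined vectors]\label{joined} Let $A$ be a ring. A
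vector $u\in A^r$ is \emph{joined} to $u'\in A^r$ if there is a vector
$H(X,Y)\in A[X,Y]^r$ of forms of a common degree $K\geq1$ such that

\noindent (a) $H(1,0)=u$ and $H(0,1)=u'$;

\noindent (b) for every point $A\to F$, the image of $H$ has no zero in
$F^2\setminus\{0\}$.
\end{definition}

This relation is symmetric. It is preserved by ring homomorphisms, and
by multiplying both vectors by the same invertible matrix.

\begin{example}\label{unit} If $r\geq2$ and $c$ is a unit, then
$H=(cX^2+Y^2,\,XY,\,0,\ldots,0)$ joins $ce_1$ to $e_1$.
\end{example}

The proof of the next lemma adapts Suslin's device of making one entry
of a unimodular vector monic by a substitution of Nagata type (see
[La]).

\begin{lemma}[Vectors over Laurent polynomial rings]\label{laurent} Let
$$T=k[x_1^{\pm1},\ldots,x_s^{\pm1},x_{s+1},\ldots,x_n],\qquad
0\leq s\leq n,$$
and let $r\geq2$. Then every unimodular vector $u\in T^r$ is joined to
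$e_1$.
\end{lemma}

\begin{proof} By Example~\ref{unit} we may assume that $u_j\neq0$ for
some $j\neq1$. Choose positive integers $w_1,\ldots,w_n$ such that each
of the two linear forms
$$\lambda_{\pm}(\alpha)=\sum_{i\leq s}\alpha_iw_i\ \pm\
\sum_{i>s}\alpha_iw_i$$
takes distinct values on the exponents of the monomials of $u_j$. This
only requires avoiding finitely many hyperplanes. Define a $k$-algebra
map $\varphi:T\to T[\tau^{\pm1}]$ by
$$\varphi(x_i)=\tau^{w_i}x_i\quad(i\leq s),\qquad
\varphi(x_i)=x_i+\tau^{w_i}+\tau^{-w_i}-2\quad(i>s).$$
Setting $\tau=1$ turns $\varphi$ into the identity. So
$p(\tau)=\varphi(u)$ is unimodular over $T[\tau^{\pm1}]$, and $p(1)=u$.

The highest and lowest powers of $\tau$ in $\varphi(x^\alpha)$ have
exponents $\lambda_+(\alpha)$ and $\lambda_-(\alpha)$. Both have the
unit $x_1^{\alpha_1}\cdots x_s^{\alpha_s}$ as coefficient. By the choice
of the $w_i$, the highest and the lowest coefficient of $p_j$ are
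therefore units of $T$. Let $c$ be the highest one, and consider
$$p+c^{-1}(\tau^N-\tau^{-N})\,p_j\,e_1 .$$
This vector comes from $p$ by an elementary operation, so it is
unimodular, and its value at $\tau=1$ is $u$. View it as a Laurent
polynomial in $\tau$ with coefficients in $T^r$. For large $N$, its
highest coefficient is $e_1$ and its lowest coefficient is a unit
multiple of $e_1$.

Multiplying by a power of $\tau$, we obtain $q(\tau)\in T[\tau]^r$ of
some degree $K\geq1$, with leading coefficient $e_1$, such that $q(1)=u$
and $q(0)$ is a unit multiple of $e_1$. Since $q$ is also unimodular
over $T[\tau^{\pm1}]$, its image at a point $T\to F$ has no zero in $F$.
Hence
$$H(X,Y)=X^K\,q(1+Y/X)$$
has no zero with $X\neq0$. Finally $H(1,0)=u$ and $H(0,Y)=Y^Ke_1$, so
$H$ joins $u$ to $e_1$.
\end{proof}

The ring that matters for the Main Theorem is not a polynomial ring. We
reach it through the following notion.

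\begin{definition}[polynomial origin] Let $A$ be a $k$-algebra. A matrix
in $\SL_r(A)$ is \emph{of polynomial origin} if it is the image of a
matrix in $\SL_r(P)$ under a $k$-algebra map $P\to A$, where $P$ is a
polynomial ring over $k$ in finitely many variables.
\end{definition}

\begin{remark}\label{origin} A product of two matrices of polynomial
origin is of polynomial origin: take the tensor product of the two
polynomial rings. If $M$ is of polynomial origin and $r\geq2$, then
$Me_1$ is the image of a unimodular vector over a polynomial ring. By
Lemma~\ref{laurent}, it is joined to $e_1$.
\end{remark}

We produce such matrices with the partition of unity argument from
Quillen's patching theorem ([Q]).

\begin{lemma}[Patching]\label{patch} Let $A$ be a $k$-algebra that is a
domain, and let $s_1,\ldots,s_l$ be nonzero elements generating the unit
ideal. Suppose that for each $i$ there is a $k$-subalgebra $P_i$ of $A$,
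which is a polynomial ring in finitely many variables, with
$$s_i\in P_i\subseteq A\subseteq P_i[1/s_i].$$
If $M(\tau)\in\SL_r(A[\tau])$ and $M(0)={\rm Id}$, then $M(1)$ is of
polynomial origin.
\end{lemma}

\begin{proof} For a new variable $\sigma$, write
$$M(\tau+\sigma)M(\tau)^{-1}={\rm Id}+\sigma D(\tau,\sigma),$$
where $D$ has entries in $A[\tau,\sigma]$. Choose $d$ such that $s_i^dD$
has entries in $P_i[\tau,\sigma]$ for every $i$. Then
$$N_i(\tau,\sigma)=M(\tau+s_i^d\sigma)M(\tau)^{-1}
={\rm Id}+\sigma\, s_i^d\,D(\tau,s_i^d\sigma)$$
belongs to $\SL_r(P_i[\tau,\sigma])$, and $P_i[\tau,\sigma]$ is a
polynomial ring over $k$.

Write $1=\sum c_is_i^d$ with $c_i\in A$, and put
$\tau_j=\sum_{i\leq j}c_is_i^d$, so that $\tau_0=0$ and $\tau_l=1$. Each
matrix
$$M(\tau_j)M(\tau_{j-1})^{-1}=N_j(\tau_{j-1},c_j)$$
is of polynomial origin. The product of these matrices, from $j=l$ down
to $j=1$, is $M(1)$.
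\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Arithmetical rank of basic double links}

We now prove~(\ref{MV}) for $\ara J\leq2$. When $\ara J=1$ and
$\ara L=2$, our equations are essentially those of Kimura ([Ki],
Proposition~3.2).

\begin{theorem}[Main Theorem: absorbing two equations]\label{main} Let
$J$ and $L$ be finitely generated ideals of a ring $R$ with
$J\subseteq\sqrt L$, and let $v\in R$. Then
$$\ara(J+vL)\leq\max\{\ara J+1,\ \ara L\}$$
in each of the following cases:

\noindent {\rm (a)} $\ara J\leq1$;

\noindent {\rm (b)} $\ara J=2$ and $R$ is an algebra over a field $k$.
\end{theorem}

\noindent{\bf Proof of Main Theorem.} The case $\ara J=0$ is clear, so
we assume that $\ara J\geq1$. Let $t=\max\{\ara J+1,\ara L\}$, and let
$g\in R^t$ generate $L$ up to radical, with zero entries added if
necessary. It is enough to find $z\in R^t$ such that

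\smallskip
\noindent (i) $z$ vanishes at every point where $J$ vanishes;

\noindent (ii) $\hat g$ and $z$ are linearly independent at every other
point.
\smallskip

\noindent Indeed, by (ii) the vector
$$v\hat g+z$$
can vanish only where $J$ does, and by (i) it equals $v\hat g$ at those
points. So it generates $J+vL$ up to radical.

In case (a), let $f$ generate $J$ up to radical. Since $f\in\sqrt L$,
the vector $g$ is unimodular over $R_f$. By Theorem~\ref{suslin},
$\hat g$ is the first column of a matrix in $\SL_t(R_f)$. Write the
second column as $z_0/f^d$ with $z_0\in R^t$. Then $z=fz_0$ satisfies
(i) and (ii).

In case (b) we have $t\geq3$, and we begin with the generic situation.
Let $y,a,b$ be vectors of $t$ indeterminates each, and put
$$B=k[y,a]/(a\cdot y-1),\qquad A=k[y,a,b]/(a\cdot y-1,\ b\cdot y-1).$$
By Theorem~\ref{suslin} there is a matrix $W\in\SL_t(B)$ with first
column $\hat y$, which we fix. If $u$ and $c$ are vectors over a
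$k$-algebra with $c\cdot u=1$, we write $W(u,c)$ for the image of $W$
under $y\mapsto u$, $a\mapsto c$. Its first column is $\hat u$, whatever
$c$ is.

\begin{lemma}\label{charts} The ring $A$ and the elements
$y_1,\ldots,y_t$ satisfy the hypotheses of Lemma~\ref{patch}.
\end{lemma}

\begin{proof} The $y_i$ generate the unit ideal. Once $y_i$ is inverted,
the two equations of $A$ can be solved for $a_i$ and $b_i$. So
$$A[1/y_i]=P_i[1/y_i],$$
where $P_i$ is the polynomial ring in $y_1,\ldots,y_t$ and in the
$a_j,b_j$ with $j\neq i$. In particular the natural map $P_i\to A$ is
injective. The spectrum of $A$ is covered by the integral open sets
$y_i\neq0$, and any two of them meet. Therefore $A$ is a domain, and
$P_i\subseteq A\subseteq P_i[1/y_i]$.
\end{proof}

\begin{proposition}\label{family} There is a vector
$w(X,Y)\in A[X,Y]^t$ of forms of a common degree $K\geq1$ such that
$$w(1,0)=W(y,a)e_2,\qquad w(0,1)=W(y,b)e_2,$$
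and such that for every point $A\to F$ and every
$(\xi,\eta)\in F^2\setminus\{0\}$, the vectors $\hat y$ and
$w(\xi,\eta)$ are linearly independent in $F^t$.
\end{proposition}

\begin{proof} Since $((1-\tau)a+\tau b)\cdot y=1$, we can form
$$M(\tau)=W(y,a)^{-1}\,W\bigl(y,(1-\tau)a+\tau b\bigr)\in
\SL_t(A[\tau]).$$
Both specializations of $W$ have first column $\hat y$. So $M(\tau)$
fixes $e_1$, and
$$M(\tau)=\begin{pmatrix}1&*\\0&\theta(\tau)\end{pmatrix},\qquad
\theta(\tau)\in\SL_{t-1}(A[\tau]),\quad\theta(0)={\rm Id}.$$
By Lemmas~\ref{patch} and~\ref{charts}, $\theta(1)$ is of polynomial
origin. As $t-1\geq2$, Remark~\ref{origin} gives a vector
$H\in A[X,Y]^{t-1}$, of some degree $K\geq1$, that joins $e_1$ to
$\theta(1)e_1$. Let $c$ be the $(1,2)$ entry of $M(1)$, and put
$$w(X,Y)=W(y,a)\begin{pmatrix}c\,Y^K\\ H(X,Y)\end{pmatrix}.$$
Then $w(1,0)=W(y,a)e_2$ and $w(0,1)=W(y,a)M(1)e_2=W(y,b)e_2$. At any
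point, $H(\xi,\eta)\neq0$ for $(\xi,\eta)\neq0$, so the column on the
right is independent of $e_1$. Multiplying both vectors by $W(y,a)$
gives the last assertion.
\end{proof}

\noindent{\bf Conclusion of Proof of Main Theorem.} Let $f_1,f_2$
generate $J$ up to radical. Replacing them by powers, we may write
$$f_1=\alpha\cdot g,\qquad f_2=\beta\cdot g,\qquad\alpha,\beta\in R^t.$$
Map $A$ to $R_{f_1f_2}$ by $y\mapsto g$, $a\mapsto\alpha/f_1$ and
$b\mapsto\beta/f_2$, and let
$$\sum_{j=0}^K w_jX^{K-j}Y^j$$
be the image of $w(X,Y)$. The two outer coefficients are defined on
larger open sets. Namely, $w_0$ comes from $W(g,\alpha/f_1)e_2$ over
$R_{f_1}$, and $w_K$ comes from $W(g,\beta/f_2)e_2$ over $R_{f_2}$.
Choose $d\geq0$ and $z_0,\ldots,z_K\in R^t$ such that
$$W(g,\alpha/f_1)e_2=\frac{z_0}{f_1^d},\qquad
W(g,\beta/f_2)e_2=\frac{z_K}{f_2^d},\qquad
w_j=\frac{z_j}{(f_1f_2)^d}\quad(0<j<K),$$
over $R_{f_1}$, $R_{f_2}$ and $R_{f_1f_2}$, respectively. With $N=d+1$,
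define
$$z=f_1^{NK-d}z_0+\sum_{0<j<K}f_1^{N(K-j)-d}f_2^{Nj-d}z_j
+f_2^{NK-d}z_K.$$
All the exponents in this expression are positive, so (i) holds. To
check (ii), take a point where $J$ does not vanish.

\smallskip
\noindent\emph{Case 1.} Exactly one of $f_1,f_2$ is nonzero at the
point. If it is $f_1$, then $z=f_1^{NK}\,W(g,\alpha/f_1)e_2$ there. This
is a nonzero multiple of the second column of an invertible matrix whose
first column is $\hat g$. If it is $f_2$, the same argument applies to
$W(g,\beta/f_2)$.

\smallskip
\noindent\emph{Case 2.} Both $f_1$ and $f_2$ are nonzero at the point.
Then the point extends to $R_{f_1f_2}$ and induces a point of $A$. There
$\hat y=\hat g$ and $z=w(f_1^N,f_2^N)$, and these vectors are
independent by Proposition~\ref{family}.

\smallskip
This proves (ii), and the theorem follows. \hfill$\square$

\begin{example} Let $L=(g_1,g_2,g_3)$ and $f=a_1g_1+a_2g_2+a_3g_3$, in
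any ring. Using the second column in Example~\ref{three}, we find that
$(f)+vL$ is generated up to radical by
$$vg_1^2-f(g_2+2g_1a_3),\qquad vg_2+fa_3^2,\qquad vg_3+f(a_1-a_2a_3).$$
For the ideal $(xyz,x_0x,x_0y,x_0z)$ of the introduction, with
$a=(yz,0,0)$, these elements are $x_0x^2-xy^2z$, $x_0y$ and
$x_0z+xy^2z^2$.
\end{example}

\begin{corollary}\label{small} Let $J\subseteq L$ be finitely generated
ideals of a $k$-algebra $R$.

\noindent {\rm (a)} If $\ara L\leq3$, then {\rm(\ref{MV})} holds for
every $v\in R$.

\noindent {\rm (b)} If $\ara J\leq2$ and $\ara J<\ara L$, then in the
polynomial ring $R[x_0]$ we have
$$\ara\bigl(JR[x_0]+x_0LR[x_0]\bigr)=\ara L.$$
\end{corollary}

\begin{proof} For (a), use Theorem~\ref{main} if $\ara J\leq2$, and
Proposition~\ref{det} otherwise. In (b), the upper bound is
Theorem~\ref{main}, and the lower bound follows by setting $x_0=1$.
\end{proof}

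\begin{definition}[basic double link] Let $L$ be an ideal of height $c$
in a Noetherian ring. Let $f_1,\ldots,f_{c-1},v$ be a regular sequence
with all $f_i\in L$. The ideal $(f_1,\ldots,f_{c-1})+vL$ is called a
\emph{basic double link} of $L$.
\end{definition}

\begin{corollary}[Basic double links in height at most three]\label{bdl}
Let $L$ be a set-theoretic complete intersection of height $c\leq3$ in a
Noetherian $k$-algebra. Then every ideal obtained from $L$ by a sequence
of basic double links is a set-theoretic complete intersection.
\end{corollary}

\begin{proof} It suffices to treat one link. It has the same radical as
$L\cap(f_1,\ldots,f_{c-1},v)$, so its height is $c$. Its arithmetical
rank is at most $c$ by Theorem~\ref{main}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Arithmetical rank of simplicial complexes}

For square-free monomial ideals there is a companion to the Main Theorem
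in which both summands may have large arithmetical rank.

\begin{theorem}[Sums with principal intersection]\label{sum} Let $I_1$
and $I_2$ be nonzero square-free monomial ideals in
$S=k[x_1,\ldots,x_n]$. If $I_1\cap I_2$ is principal, then
$$\ara(I_1+I_2)\leq\max\{\ara I_1,\ \ara I_2,\ 2\}.$$
\end{theorem}

\begin{proof} Let $t$ be the maximum on the right. Write $I_i=m_iL_i$,
where $m_i$ is the greatest common divisor of the minimal generators of
$I_i$. The generators of $L_i$ do not involve the variables of $m_i$.
Setting those variables equal to $1$ shows that $\ara L_i\leq t$.

The ideal $I_1\cap I_2$ is generated by the square-free monomials
$\lcm(p,q)$, where $p$ and $q$ are minimal generators of $I_1$ and
$I_2$. A variable divides all of these exactly when it divides $m_1$ or
$m_2$. Since the intersection is principal, its generator is therefore
$\lcm(m_1,m_2)$. Put $m=\gcd(m_1,m_2)$ and $m_i=mn_i$. Then $mn_1n_2$
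lies in both ideals, and so
$$n_2\in L_1,\qquad n_1\in L_2,\qquad I_1+I_2=m\,(n_1L_1+n_2L_2).$$

Let $g,g'\in S^t$ generate $L_1$ and $L_2$ up to radical. Both are
unimodular over $T=S_{n_1n_2}$, which is a ring of the kind considered
in Lemma~\ref{laurent}. By Theorem~\ref{suslin}, $\hat g=We_1$ for some
$W\in\SL_t(T)$. By Lemma~\ref{laurent}, $e_1$ is joined to $W^{-1}g'$.
Hence $\hat g$ is joined to $g'$, say by $H$ of degree $K$. For large
$N$ we have
$$G=H(n_1^N,n_2^N)=n_1^{NK}\hat g+n_1n_2\,z+n_2^{NK}g'$$
with $z\in S^t$.

At a point where $n_1n_2\neq0$, the vector $G$ does not vanish, and
neither does $n_1L_1+n_2L_2$, which contains $n_1n_2$. At a point where
$n_2=0$, each of them vanishes exactly when $n_1L_1$ does. At a point
where $n_1=0$, each vanishes exactly when $n_2L_2$ does. So $mG$
generates $I_1+I_2$ up to radical.
\end{proof}

\begin{definition}[dual ideal] Let $\Gamma$ be a simplicial complex, and
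let $V$ be a finite set of variables that contains its vertices and is
not a face of $\Gamma$. The \emph{dual ideal} of $\Gamma$ is
$$I(\Gamma)=\Bigl(\ \prod_{x\in V\setminus F}x\ \Big|\ F\in\Gamma\
\Bigr)\subseteq k[V].$$
It is the Stanley-Reisner ideal of the Alexander dual of $\Gamma$. We
abbreviate
$$\ara\Gamma=\ara I(\Gamma),\qquad\pd\Gamma=\pd k[V]/I(\Gamma).$$
\end{definition}

\begin{remark}\label{induced} Enlarging $V$ multiplies $I(\Gamma)$ by
new variables, which changes neither number. We have
$$I(\Gamma_1\cup\Gamma_2)=I(\Gamma_1)+I(\Gamma_2),\qquad
I(\Gamma_1\cap\Gamma_2)=I(\Gamma_1)\cap I(\Gamma_2).$$
The ideal $I(\Gamma)$ is principal exactly when $\Gamma$ is a simplex,
where $\{\emptyset\}$ counts as a simplex. In that case
$\ara\Gamma=\pd\Gamma=1$. Otherwise $\ara\Gamma\geq\pd\Gamma\geq2$ by
[Ly].

If $\Gamma_1$ is an induced subcomplex of $\Gamma$, its dual ideal is
obtained from $I(\Gamma)$ by setting the other vertices equal to $1$, or
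equivalently by inverting them. Hence
$$\ara\Gamma_1\leq\ara\Gamma,\qquad\pd\Gamma_1\leq\pd\Gamma.$$
\end{remark}

\begin{corollary}[Gluing along a face]\label{glue} Let
$\Gamma=\Gamma_1\cup\Gamma_2$, where $\Gamma_1\cap\Gamma_2$ is a simplex
and $\Gamma$ is not. Then
$$\ara\Gamma=\max\{\ara\Gamma_1,\ \ara\Gamma_2,\ 2\}.$$
If $\ara\Gamma_i=\pd\Gamma_i$ for $i=1,2$, then $\ara\Gamma=\pd\Gamma$.
\end{corollary}

\begin{proof} The upper bound is Theorem~\ref{sum}. The common vertices
of $\Gamma_1$ and $\Gamma_2$ form a face of both, so each $\Gamma_i$ is
an induced subcomplex of $\Gamma$. Remark~\ref{induced} now gives the
lower bound. It also gives
$\pd\Gamma\geq\max\{\pd\Gamma_1,\pd\Gamma_2,2\}$, which proves the last
statement.
\end{proof}

\begin{definition}[cone over a subcomplex] Let $\Lambda\subseteq\Gamma$
be simplicial complexes, and let $x_0$ be a new vertex. The complex
obtained by \emph{attaching a cone over} $\Lambda$ is
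$$\Gamma'=\Gamma\cup\{F\cup\{x_0\}\ |\ F\in\Lambda\}.$$
It contains $\Gamma$ as an induced subcomplex. With $I(\Lambda)$ and
$I(\Gamma)$ formed in $k[V]$, its dual ideal in $k[V][x_0]$ is
$$I(\Gamma')=I(\Lambda)+x_0I(\Gamma).$$
\end{definition}

Problem~2.1 of [Ki] is the case where $\Lambda$ is a simplex and
$\Gamma$ is not.

\begin{corollary}[Solution of Kimura's problem]\label{kimura} Suppose
that $\Gamma$ is not a simplex, and that $\Gamma'$ is obtained from it
by attaching a cone over a face. Then, over every field,
$$\ara\Gamma'=\ara\Gamma.$$
In particular, if $\ara\Gamma=\pd\Gamma$, then $\ara\Gamma'=\pd\Gamma'$.
\end{corollary}

\begin{proof} Here $I(\Lambda)$ is principal and $\ara\Gamma\geq2$, so
Theorem~\ref{main}(a) gives $\ara\Gamma'\leq\ara\Gamma$. The reverse
inequality is in Remark~\ref{induced}, and so are the inequalities
$\pd\Gamma\leq\pd\Gamma'\leq\ara\Gamma'$ that give the last statement.
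\end{proof}

Part (b) of the Main Theorem allows much more general complexes
$\Lambda$. We use the notions of leaf and forest from Faridi ([F]), and
write $\tuple{F_1,\ldots,F_q}$ for the complex with facets
$F_1,\ldots,F_q$.

\begin{definition}[leaf, forest, quasi-forest] A facet $F$ is a
\emph{leaf} if there is no other facet, or if some other facet contains
every vertex that $F$ shares with the remaining facets. A complex is a
\emph{forest} if every nonempty set of its facets spans a complex with a
leaf. It is a \emph{quasi-forest} if its facets can be ordered so that
each $F_i$ is a leaf of $\tuple{F_1,\ldots,F_i}$.
\end{definition}

Removing leaves one at a time shows that every forest is a quasi-forest.

\begin{corollary}[Cones over forests]\label{forest} Let $\Gamma'$ be
obtained from a simplicial complex $\Gamma$ by attaching a cone over a
quasi-forest $\Lambda\subseteq\Gamma$. Then, over every field,
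$$\ara\Gamma\leq\ara\Gamma'\leq\max\{\ara\Gamma,\ 3\}.$$
If $\ara\Gamma=\pd\Gamma$, then $\ara\Gamma'=\pd\Gamma'$.
\end{corollary}

\begin{proof} Order the facets of $\Lambda$ as in the definition. For
$i\geq2$, the simplex $\tuple{F_i}$ meets $\tuple{F_1,\ldots,F_{i-1}}$
in a simplex. So $\ara\Lambda\leq2$ by Theorem~\ref{sum} and induction.
Theorem~\ref{main} and Remark~\ref{induced} now give the two
inequalities.

Suppose that $\ara\Gamma=\pd\Gamma$. If $\pd\Gamma'\geq3$, then
$$\ara\Gamma'\leq\max\{\pd\Gamma,3\}\leq\pd\Gamma'\leq\ara\Gamma'.$$
If $\pd\Gamma'=1$, then $I(\Gamma')$ is principal. If $\pd\Gamma'=2$,
then dividing $I(\Gamma')$ by the greatest common divisor of its
generators leaves a Cohen-Macaulay square-free monomial ideal of height
two. Such an ideal has arithmetical rank two ([Ki], Theorem~1.1), and so
$\ara\Gamma'=2$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

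\begin{thebibliography}{BT}

\bibitem[BT]{BT} M. Barile, N. Terai, \emph{Arithmetical ranks of
Stanley-Reisner ideals of simplicial complexes with a cone}, Comm.
Algebra 38 (2010), 3686--3698; arXiv:0809.2194.

\bibitem[F]{F} S. Faridi, \emph{The facet ideal of a simplicial
complex}, Manuscripta Math. 109 (2002), 159--174.

\bibitem[Ki]{Ki} K. Kimura, \emph{Arithmetical rank of Cohen-Macaulay
squarefree monomial ideals of height two}, J. Commut. Algebra 3 (2011),
31--46; arXiv:0912.1963. Numbering follows the arXiv version.

\bibitem[Kr]{Kr} M. Krusemeyer, \emph{Skewly completable rows and a
theorem of Swan and Towber}, Comm. Algebra 4 (1976), 657--663.

\bibitem[La]{La} T. Y. Lam, \emph{Serre's Problem on Projective
Modules}, Springer, 2006.

\bibitem[Ly]{Ly} G. Lyubeznik, \emph{On the local cohomology modules
$H^i_{\mathfrak a}(R)$ for ideals $\mathfrak a$ generated by monomials
in an $R$-sequence}, in: Complete Intersections (Acireale, 1983),
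Lecture Notes in Math. 1092, Springer, 1984, 214--220.

\bibitem[Q]{Q} D. Quillen, \emph{Projective modules over polynomial
rings}, Invent. Math. 36 (1976), 167--171.

\bibitem[Su]{Su} A. A. Suslin, \emph{On stably free modules}, Math. USSR
Sbornik 31 (1977), 479--491.

\bibitem[ST]{ST} R. G. Swan, J. Towber, \emph{A class of projective
modules which are nearly free}, J. Algebra 36 (1975), 427--434.

\bibitem[Y]{Y} Z. Yan, \emph{An \'etale analog of the Goresky-MacPherson
formula for subspace arrangements}, J. Pure Appl. Algebra 146 (2000),
305--318.

\end{thebibliography}

\end{document}
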